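\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\GU}{GU}\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\PSU}{PSU}\DeclareMathOperator{\Sym}{Sym}
\newcommand{\F}{\mathbb F}\newcommand{\C}{\mathbb C}
\newcommand{\fa}{\mathfrak a}\newcommand{\fb}{\mathfrak b}
\newcommand{\fk}{\mathfrak k}\newcommand{\fm}{\mathfrak m}
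\newcommand{\fq}{\mathfrak q}\newcommand{\fu}{\mathfrak u}
\newcommand{\fz}{\mathfrak z}

\begin{document}
\title[Quartic threefolds in odd characteristic]{Automorphism groups of smooth quartic threefolds\\ in odd characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the finite groups acting faithfully on smooth quartic threefolds over an algebraically closed field of any odd characteristic $p$. For $p\geq5$, the maximal groups are the $17$ found by Zhu over $\C$, except that four disappear for $p=5$, three for $p=7$, and one for $p=61$. For $p=3$, there is a single maximal group, $\PSU(5,3)$. The order of the group is allowed to be divisible by $p$.
\end{abstract}
\maketitle

\section{Introduction}
Over $\C$, the groups acting on smooth hypersurfaces have been listed for quintic threefolds \cite{OY19} and for cubics of dimensions three to five (\cite{WY20}, \cite{YYZ24}). Zhu \cite[Theorem~1.1]{Zhu26} recently treated quartic threefolds: the groups that act are the subgroups of $17$ groups $G_1,\dots,G_{17}$.

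In characteristic $p$, the complex examples may become singular, and automorphisms of order $p$ may produce new groups. Dolgachev--Duncan \cite{DD19} handled cubic surfaces in all characteristics. In characteristic $2$, all their groups embed into the group of the Fermat cubic, which is a finite unitary group. Yang--Yu--Zhu \cite[Question~1.3]{YYZ25} asked for the largest automorphism groups of smooth hypersurfaces in positive characteristic. We extend Zhu's theorem to every odd characteristic.

\begin{theorem}\label{thm:main}
Let $k$ be an algebraically closed field of characteristic $p>2$, and let $H$ be a finite group.
\begin{enumerate}
\item If $p=3$, then $H$ acts faithfully on a smooth quartic threefold over $k$ if and only if $H$ embeds into $\PSU(5,3)$.
\item If $p\geq5$, then $H$ acts faithfully on a smooth quartic threefold over $k$ if and only if $H$ embeds into one of the following groups $G_i$ for which $p$ is not excluded.
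\end{enumerate}
\begin{center}\upshape
\begin{tabular}{clc@{\qquad}clc}\hline
$i$&$G_i$&excluded&$i$&$G_i$&excluded\\\hline
1&$C_4^4\rtimes S_5$&&10&$(C_4.A_4)\times C_9$&\\
2&$\PSL(2,7)\times(C_4.A_4)$&7&11&$C_5\rtimes(C_{16}\rtimes C_4)$&5\\
3&$C_4.(C_2^4\rtimes S_5)$&5&12&$C_{61}\rtimes C_5$&61\\
4&$\PSL(2,7)\times(C_4^2\rtimes C_2)$&7&13&$C_9\times(C_4^2\rtimes C_2)$&\\
5&$(C_4.A_4)\times(C_4^2\rtimes S_3)$&&14&$C_8.S_4$&\\
6&$(C_4.A_4)^2\rtimes C_2$&&15&$C_{108}$&\\
7&$C_4.\PSL(2,7)$&7&16&$C_{81}$&\\
8&$\GL(2,5)$&5&17&$C_3\times D_{18}$&\\
9&$C_4.S_5$&5&&&\\\hline
\end{tabular}
\end{center}
\end{theorem}

No $G_i$ embeds into another \cite[Lemma~6.1]{Zhu26}. So the number of maximal groups is $1$, $13$, $14$, $16$ for $p=3$, $5$, $7$, $61$, and it is $17$ for the other odd primes. We obtain Theorem~\ref{thm:main} from two more precise statements.

\begin{theorem}\label{thm:lift}
Let $X$ be a smooth quartic threefold in characteristic $p\geq5$. If $p$ divides $|\Aut(X)|$, then $p=5$, and a Sylow $5$-subgroup has order $5$ and acts with a single Jordan block. In all cases, $X$ lifts to characteristic zero together with the action of $\Aut(X)$.
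\end{theorem}

\begin{theorem}\label{thm:three}
Let $F$ be a smooth quartic form on a five-dimensional space $V$ in characteristic $3$. There is an injective homomorphism $\Aut(F)\to\GU(5,3)$ with the same Brauer character as $V$.
\end{theorem}

This embedding cannot in general be realized by conjugation (Remark~\ref{rem:notconj}).

\begin{corollary}\label{cor:order}
In every odd characteristic, the Fermat quartic attains the largest value of $|\Aut(X)|$ among smooth quartic threefolds $X$. This value is $30720$ for $p\geq5$. For $p=3$ it is $258\,190\,571\,520$, and it is divisible by every other value.
\end{corollary}

We do not settle characteristic $2$. There we determine only the groups of odd order (Proposition~\ref{prop:two}).

Here is an outline of the proof. The gradient of $F$ is a finite equivariant map of degree three. For $p\geq5$, this leaves almost no room for unipotent automorphisms, and we can lift and apply the results of \cite{Zhu26} recalled in (2.2). The case $p=3$ is the main part of the paper and does not depend on the complex classification. There we study the largest normal $3$-subgroup $Q$ of $\Aut(F)$. The starting point is that independence over $\F_3$ of logarithms of automorphisms forces independence over $k$ (Lemma~\ref{lem:indep}). If $V$ has Loewy length at most three under $Q$, this turns the problem into one about $\F_3$-forms of nilpotent Lie algebras. Otherwise, the quartic has a hyperplane section that is a cone, and we work with its equation. The standard tools are Lang's theorem \cite{Lan56}, the lifting of projective modules, and the description of the Fermat quartic in characteristic $3$ as a Hermitian hypersurface (see \cite{Shi88}, \cite{Che22}). Apart from what is used in \cite{Zhu26}, no computer calculation is needed.

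\section{Notation and conventions}
The field $k$ is algebraically closed of characteristic $p$, which is odd except in Proposition~\ref{prop:two}.

\noindent{\bf (2.1)} Let $F$ be a smooth quartic form on a vector space $V$, of dimension five unless otherwise stated. Put $\Aut(F)=\{g\in\GL(V)\mid F\circ g=F\}$ and $X=V(F)$. The group $\Aut(X)$ is finite and equals $\Aut(F)/\mu_4$ \cite{MM63}. The gradient
$$\varphi=\nabla F\colon V\to V^*$$
is equivariant and vanishes only at $0$. Thus the partial derivatives of $F$ form a regular sequence. In particular, derivatives in independent directions are coprime, and the form $NF\colon\xi\mapsto\langle\varphi(\xi),N\xi\rangle$ is nonzero for $0\neq N\in\End(V)$.

\noindent{\bf (2.2)} Let $G_1,\dots,G_{24}\subset\PGL(5,\C)$ and their invariant forms $F_i$ be as in \cite[Examples~3.1 and~3.2]{Zhu26}. We use the following facts.
\begin{enumerate}
\item[(Z1)] A group of automorphisms of a smooth complex quartic threefold is conjugate into some $G_i$, and each of $G_{18},\dots,G_{24}$ embeds into $G_{10}$, $G_{15}$, or $G_{17}$ \cite[Theorem~1.2 and Section~6.1]{Zhu26}.
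\item[(Z2)] Decompose $\C^5$ into blocks permuted by such a group, with primitive block stabilizers. If all blocks have dimension at most two, then one can take $i\notin\{3,7,8,9\}$ \cite[Theorem~5.1 and Lemma~5.8]{Zhu26}.
\item[(Z3)] For $p\geq5$, the order of $G_i$ is divisible by $p$ only if $p$ is excluded in Theorem~\ref{thm:main}, or $p=5$ and $i\in\{1,12\}$. For $i\in\{3,8,9,11\}$, the group $G_i$ fixes a point of $\mathbb P^4$ and has a normal $2$-subgroup with quotient contained in $S_5$. The orders of $G_3,G_7,G_8,G_9$ are $7680,672,480,480$ \cite[Example~3.1 and Section~4.1]{Zhu26}.
\end{enumerate}

\noindent{\bf (2.3)} For a $p$-subgroup $K\subset\GL(V)$, let $J_K\subset\End(V)$ be the nilpotent algebra spanned by the elements $g-1$, $g\in K$. If $J_K^p=0$, then $\log K$ is a Lie algebra over $\F_p$ that determines $K$ by the Campbell--Hausdorff formula. We denote its $k$-span in $\End(V)$ by the corresponding German letter $\fk$. A \emph{transvection} with \emph{center} $ke$ and \emph{axis} $\ker x$ is a map $1+e\otimes x\neq1$ with $x(e)=0$.

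\begin{lemma}\label{lem:indep}
Let $p\in\{3,5\}$, let $F$ be a smooth quartic form in any number of variables, and let $K\subset\Aut(F)$ be a $p$-subgroup with $J_K^p=0$. Then $\log K\otimes_{\F_p}k\to\fk$ is bijective. If $K$ is abelian, $N_1,\dots,N_r$ is a basis of $\log K$, and $N_t=\sum t_iN_i$, then
\begin{equation}\label{eq:coef}
\text{the coefficient of $s^p$ in }F\circ\exp(sN_t)\text{ is }-N_{t^{(p)}}F,\qquad t^{(p)}=(t_1^p,\dots,t_r^p).
\end{equation}
\end{lemma}
\begin{proof}
Let $K$ be abelian. The polynomial $t\mapsto F\circ\exp(N_t)$ has degree at most $4(p-1)$ and is invariant under translation by $\F_p^r$. So it equals $\Pi(t^{(p)}-t)$ with $\deg\Pi<p$. The linear part of $\Pi$ is $t\mapsto-N_tF$, and only this part contributes to the coefficient of $s^p$ in $\Pi(s^pt^{(p)}-st)$. This proves \eqref{eq:coef}. By (2.1), the space $\{t\mid N_t=0\}$ is therefore stable under Frobenius. Hence it is defined over $\F_p$, and so it is zero. In general, the kernel of $\log K\otimes k\to\fk$ is an ideal in a nilpotent Lie algebra. It meets the center $\log Z(K)\otimes k$ trivially, so it is zero.
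\end{proof}

\section{Examples}
\begin{proposition}\label{prop:examples}
Let $p\geq5$ and $i\leq17$. If $p$ is not excluded for $G_i$, then $G_i$ acts faithfully on a smooth quartic threefold over $k$.
\end{proposition}
\begin{proof}
The automorphism scheme of a family of smooth quartic threefolds is finite and unramified \cite{Ben13}. Hence automorphism groups specialize injectively, and it suffices to show that $F_i$ is smooth modulo $p$.

For $i\notin\{3,7,8,9,14,17\}$, the form $F_i$ is a sum, in disjoint sets of variables, of chains $y_1^3y_2+\dots+y_{\ell-1}^3y_\ell+y_\ell^4$ and at most one cycle $K_\ell=y_1^3y_2+\dots+y_\ell^3y_1$. The cycle is $K_3$ for $i=2,4$, $K_4$ for $i=11$, and $K_5$ for $i=12$. The equations $y_j\partial_j=0$ force all monomials of a chain to vanish, and likewise for $K_\ell$ if $(-3)^\ell\neq1$. A vanishing variable then forces the preceding one to vanish. So these forms are smooth.

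For $i\in\{3,7,8,9,14\}$, we have $F_i=h_i(x,y,z,w)+x_5^4$. We consider a common zero of the partial derivatives of $h_i$.

For $h_3=x^4+y^4+z^4+w^4+12m$, where $m=xyzw$, each fourth power equals $-3m$. So $80m^4=0$, and the point is the origin.

For $h_7=2x^4+y^3z+z^3w+w^3y+6m$, we get $x^4=-3m/4$ and $y^3z=z^3w=w^3y=-3m/2$. Multiplying gives $49m^4=0$. So $x=0$, and we are reduced to $K_3$.

Let $h_8=q(xy+3zw)+4(xz^3+yw^3)$, where $q=x^2+y^2$. If $zw=0$, the equations give $z=w=0$, and then $x=y=0$. Otherwise they give $q\neq0$ and
$$q^2=16xyzw,\qquad q(xy+zw)=0,\qquad(x^2-y^2)(xy+3zw)=0.$$
Thus $zw=-xy$, $x^2=y^2\neq0$, and $20x^4=0$, a contradiction.

Let $h_9=5(x^4+y^4)-6m^2+4(xz^3+yw^3)-24mn+3n^2$, where now $m=xy$ and $n=zw$. The equations give $2xz^3=2yw^3=4mn-n^2$ and $10x^4=10y^4=6m^2+8mn+n^2$. Hence
$$n^2(n^2-12mn+16m^2)=0,\qquad 6m^2+8mn+n^2=\pm10m^2.$$
For $p\neq5$, this forces $m=n=0$, and the point is the origin.

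We have $h_{14}=f+f'$, where $f=zx(x^2-ry^2)+wy(y^2-rx^2)$, $f'=xz(z^2+rw^2)+yw(w^2+rz^2)$, and $r^2=-3$. Each of $f,f'$ defines the graph of a map of degree three in $\mathbb P^1\times\mathbb P^1$, and both graphs are stable under a diagonal $A_4$ \cite[Lemma~4.10]{Zhu26}. Their intersection has length $10$, and the orbits of $A_4$ on $\mathbb P^1$ have sizes $4$, $6$, $12$. So the intersection is transversal. At a nonzero critical point of $h_{14}$, both $(x,y)$ and $(z,w)$ are nonzero, and Euler's relations give $f=f'=0$. Then $df=-df'$ contradicts transversality.

Finally, take $F_{17}(\lambda,0)=x_1^3x_3+x_2^3x_4+\lambda x_5^4+m^2+x_5(x_3^3+x_4^3)$, where $m=x_3x_4$ and $\lambda=3/2$. At a critical point, $x_1=x_2=0$, $3x_5x_3^3=3x_5x_4^3=-2m^2$, and $3\lambda x_5^4=m^2$. If $m\neq0$, then $16\lambda=27$, which is false. If $m=0$, the point is the origin.
\end{proof}

\section{The case $p\geq5$}
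\begin{lemma}\label{lem:wild}
If $p\geq5$ and $u\in\Aut(F)$ has order $p$, then $p=5$ and $u$ has a single Jordan block.
\end{lemma}
\begin{proof}
Let $N=\log u$, acting on $V^*$ by the dual representation. For $v\in V$ and $t\in\F_p$,
\begin{equation}\label{eq:flow}
\varphi(\exp(tN)v)=\exp(tN)\varphi(v).
\end{equation}
Choose $v$ with $e=Nv\neq0$ and $Ne=0$. Both sides have degree at most four in $t$, so they agree as polynomials. Thus $N^3\varphi(v)=6\varphi(e)\neq0$. Hence there is $v'$ with $N^2v'\neq0=N^3v'$. For $v'$, the left side of \eqref{eq:flow} has degree six. This is impossible if $p\geq7$.

Suppose that $p=5$ and $N^4=0$. Let $U$ be the block of size four, with coordinates $a_0,\dots,a_3$ such that $a_j\circ N=a_{j-1}$, and give $a_j$ weight $j$. Since $0\neq\varphi(e)\in N^3V^*$, the form $F|_U$ contains $a_3^3a_0$, which has weight $9$.

On the other hand, $\Sym^4U^*$ is a free $k\langle u\rangle$-module (cf.\ \cite{AF78}). Indeed, it is the cokernel of an injection $\Sym^3R\to\Sym^4R$ of free modules, where $R$ is the regular module. Hence $F|_U=\sum_{t\in\F_5}f\circ\exp(tN)$ for some quartic form $f$. As $\sum_tt^j=0$ for $j\leq3$, all monomials of $F|_U$ have weight at most $12-4=8$, a contradiction.
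\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lift}]
Let $G=\Aut(F)$, and suppose that a Sylow $p$-subgroup $P$ is nontrivial. Then $p=5$. A commutator of unitriangular matrices never has a single Jordan block, so $P$ is elementary abelian by Lemma~\ref{lem:wild}. Thus $\log P\subset Nk[N]$ for any nonzero $N\in\log P$. If $P$ has rank $r\geq2$, there is $0\neq t\in k^r$ with $N_t\in N^2k[N]$.

For $v\in\ker N^2$, the identity $\varphi(\exp(N_s)v)=\exp(N_s)\varphi(v)$ has degree at most four in $s$ and holds on $\F_5^r$. So it holds on $k^r$, and $N_t$ kills $\varphi(\ker N^2)$. By the proof of Lemma~\ref{lem:wild}, this set spans a space of dimension at least four. Hence $N_t^2=0$, and \eqref{eq:coef} gives $N_{t^{(5)}}=0$, contrary to Lemma~\ref{lem:indep}. Therefore $|P|=5$.

In all cases, $V$ is a projective $kG$-module, so it lifts to a projective $G$-lattice $\widetilde V$ over the Witt vectors of $k$. As $p>4$, the lattice $\Sym^4\widetilde V^*$ is a summand of $(\widetilde V^*)^{\otimes4}$ and is projective as well. So $F$ lifts to a $G$-invariant form, which is necessarily smooth.
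\end{proof}

\section{The case $p=3$}
In this section, we prove Theorem~\ref{thm:three}. Let $p=3$ and $G=\Aut(F)$. We call $G$ \emph{unitary} if the conclusion of that theorem holds.

\subsection{Unitary modules and transvections}
For a module $W$, let $\sigma W$ be the dual of its Frobenius twist, so that $\sigma\psi=\psi^{-3}$ for a character $\psi$. We write $W\sim W'$ if the Brauer characters agree. Following \cite{Che22}, a form $\sum a_{ij}x_i^3x_j$ is called \emph{$3$-bic}. By Lang's theorem, a smooth $3$-bic form in $n$ variables is isomorphic to the Fermat form and has automorphism group $\GU(n,3)$. A group preserves such a form on $W$ if and only if $W\cong\sigma W$. Likewise, $W$ is defined over $\F_9$ if and only if $W\cong\sigma^2W$.

\begin{lemma}\label{lem:char}
Let a subgroup of $G$ preserve subspaces $U\subset V$ and $U'\subset V^*$ with $\varphi(U)\subset U'$. Then $\dim U\leq\dim U'$, and equality implies $\sigma U\sim U'^*$. In particular, $\sigma V\sim V$.
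\end{lemma}
\begin{proof}
For an element of order prime to $3$, the $\lambda$-eigenspace in $U$ maps finitely to the $\lambda^3$-eigenspace in $U'$.
\end{proof}

\begin{lemma}\label{lem:basic}
The following hold for smooth quartic forms in three or five variables.
\begin{enumerate}
\item Let $t=1+e\otimes x'\in G$ be a transvection, and let $z(e)=1$. Then $F=\varphi(e)(z^3-x'^2z)+D$ with $D$ a form on $V/ke$, and $t^{\pm1}$ are the only transvections in $G$ with center $ke$. If the normalizer of $\langle t\rangle$ acts on $ke$ by $\psi$, then $\psi^8=1$ and it acts on $V/\ker x'$ by $\sigma\psi$.
\item For a $3$-subgroup $K\neq1$, the form $F$ vanishes on $A_K:=V^K\cap J_KV\neq0$. So $\dim A_K\leq2$.
\item In three variables, $\dim A_K=1$, and either $V$ is uniserial for $K$ or $K$ is generated by a transvection. The normalizer of $K$ preserves the flag $A_K\subset\varphi(A_K)^\perp$.
\end{enumerate}
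\end{lemma}
\begin{proof}
(1) The invariants of $t$ are generated by $z^3-x'^2z$ and $(V/ke)^*$. This gives the formula, and $\partial_eF=-\varphi(e)x'^2$ determines $\pm x'$. Let $\xi$ be the character of $V/\ker x'$. Lemma~\ref{lem:char}, applied to $\ker x'$ and $e^\perp$, gives $\sigma\xi=\psi$. Since $(\psi/\xi)^2=1$, the rest follows.

(2) For $v\in A_K$, the linear form $\varphi(v)$ is $K$-invariant, so $F(v)=\langle\varphi(v),v\rangle=0$. A smooth quartic threefold contains no plane.

(3) A smooth plane quartic contains no line. If $J_K^2\neq0$, then $V$ is uniserial. Otherwise $J_KV=A_K$, and (1) applies.
\end{proof}

Let $Q$ be the largest normal $3$-subgroup of $G$. It is the kernel of the action on the semisimplification $V^{\rm ss}\cong\sigma V^{\rm ss}$, so $G$ is unitary if $Q=1$. From now on, let $Q\neq1$, $J=J_Q$, and $A=A_Q$.

\begin{lemma}\label{lem:761}
Suppose that $Q$ has a $G$-stable series with elementary abelian factors of rank at most five. Then no composition factor of $JV$ is a character whose $\sigma$-orbit has length $3$ or $5$.
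\end{lemma}
\begin{proof}
Such a character has order dividing $28$ or $244$, but not $4$. So it is nontrivial on some $h$ of $\ell$-power order, with $\ell=7$ or $61$. Since $3$ has order at least six modulo $\ell$, the element $h$ centralizes $Q$. By Lemma~\ref{lem:char}, its eigenvalues other than $1$ are simple. Thus $JV\subset V^h$, a contradiction.
\end{proof}

We will embed $G$ into parabolic subgroups. Let a group $L$ act faithfully on a five-dimensional module $U\oplus M\oplus\sigma U$, where $\sigma^2U\cong U$ and $\sigma M\cong M$. Then $L$ lies in a Levi factor of the stabilizer in $\GU(5,3)$ of the isotropic subspace $U$. The logarithm of the unipotent radical is an $\F_3$-form $\fu_0=\fm_0\oplus\fz_0$ of
\begin{equation}\label{eq:u}
\fu=(\fa\oplus\fb)\oplus\fz,\qquad\fa=\Hom(M,U),\quad\fb=\Hom(\sigma U,M),\quad\fz=\Hom(\sigma U,U),
\end{equation}
and its Frobenius map interchanges $\fa$ and $\fb$. Suppose that $G\cong Q\rtimes L$, $J^3=0$, and $V\sim U\oplus M\oplus\sigma U$. Then $G$ is unitary as soon as the Lie algebra $\log Q$ embeds $L$-equivariantly into $\fu_0$.

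To split $G$ over $Q$, we use the following observation.
\begin{enumerate}
\item[(S)] If $Y$ is a semisimple $\F_3L$-module and a subgroup $\Gamma\subset Y\rtimes L$ surjects onto $L$, then $\Gamma$ splits over $\Gamma\cap Y$.
\end{enumerate}
Indeed, $\Gamma\cong(Y/Y')\rtimes L$ for an $L$-stable complement $Y'$ of $\Gamma\cap Y$.

\subsection{The case $\dim A=2$}
\begin{lemma}\label{lem:line}
Let $U\subset V$ be a plane with $F|_U=0$, and let $1\neq K\subset G\cap(1+\Hom(V/U,U))$ be a subgroup. In coordinates $y_1,y_2$ on $U$, we have $\varphi|_U=y_1^3x_1+y_2^3x_2$ for independent $x_1,x_2\in(V/U)^*$. If $N\in\log K$ has components $n_1,n_2\in(V/U)^*$, then
\begin{equation}\label{eq:NF}
NF=-x_1n_1^3-x_2n_2^3.
\end{equation}
If $\fk\supset U\otimes w$ for a linear form $w$, then $w\in\langle x_1,x_2\rangle$.
\end{lemma}
\begin{proof}
Write the part of $F$ of degree three in $y$ as $x_1y_1^3+x_2y_2^3+y_1y_2(l_1y_1+l_2y_2)$. The part of $F\circ(1+N)-F$ of degree two in $y$ is $(l_1y_1-l_2y_2)(n_2y_1-n_1y_2)$. So $l_1=l_2=0$, and \eqref{eq:NF} follows from \eqref{eq:coef}. If $\fk\supset U\otimes w$, then each $w\,\partial F/\partial y_j$ has the form $x_1m_1^3+x_2m_2^3$ with $m_1,m_2\in(V/U)^*$. If $w\notin\langle x_1,x_2\rangle$, reduction modulo $w$ shows that $w$ divides $m_1$ and $m_2$. Then $w$ divides both $\partial F/\partial y_j$, contrary to (2.1).
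\end{proof}

\begin{proposition}\label{prop:A2}
If $\dim A=2$, then $G$ is unitary.
\end{proposition}
\begin{proof}
\emph{Step 1: the flag.} If $J^2=0$, then $A=JV$, and we put $V_3=\varphi(A)^\perp$, which has dimension three by Lemma~\ref{lem:line}. Otherwise $JV\supsetneq A$, and $\dim V/JV\geq\dim V^Q\geq2$ by Lemma~\ref{lem:char}. We then put $V_3=JV$. In both cases, $Q$ acts trivially on $A$, on $\chi:=V_3/A$, and on $B:=V/V_3$, and $\varphi(A)$ spans $B^*$. So $J^3=0$ and $B\sim\sigma A$.

Thus $\fq\subset\fa\oplus\fb\oplus\fz$, where $\fa=\Hom(\chi,A)$, $\fb=\Hom(B,\chi)$, and $\fz=\Hom(B,A)$. The bracket of $(\beta,\alpha),(\beta',\alpha')\in\fa\oplus\fb$ is $\beta\alpha'-\beta'\alpha$. Hence $\fa$ and $\fb$ are the only planes in $\fa\oplus\fb$ on which the bracket vanishes. Let $\bar\fq$ be the image of $\fq$ in $\fa\oplus\fb$. If $Q$ is nonabelian, the center of $\fq$ is $\fq\cap\fz$, so $\bar\fq=(Q/Z(Q))\otimes k$. If $Q$ is abelian, then $\bar\fq\neq\fb$, since otherwise $J^2=0$ and $JV\not\subset A$. So $\dim\bar\fq\leq1$ or $\bar\fq=\fa$, and $\dim\fq\leq5$ by Lemma~\ref{lem:line}. In either case Lemma~\ref{lem:761} applies.

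Since $V\sim\sigma V$, we have $A\oplus\chi\sim\sigma^2A\oplus\sigma\chi$. If $\sigma\chi\neq\chi$, then $A\sim\sigma\chi\oplus\eta$ with $\eta\oplus\chi\sim\sigma^3\chi\oplus\sigma^2\eta$. This gives $\chi=\sigma^3\chi$ or $\chi=\sigma^5\chi$, contrary to Lemma~\ref{lem:761}. So $\sigma\chi=\chi$ and $\sigma^2A\sim A$.

\emph{Step 2: splitting.} Let $L=G/Q$. We claim that $G\cong Q\rtimes L$, with $L$ acting semisimply on $\fa\oplus\fb\oplus\fz$ as in \eqref{eq:u} for $U=A$. This is clear if $3\nmid|L|$. Otherwise $A$ and $B\cong\sigma A$ are irreducible. By Dickson's classification, the image of $L$ in $\GL(A)$ contains $\SL(2,3)$. So the derived subgroup of $L$ contains the element acting on $A,\chi,B$ by $-1,1,-1$. Lift it to an involution $\tau\in G$. Then $G=QC_G(\tau)$ and $C_G(\tau)\subset\fz\rtimes L$. A tensor product of semisimple modules of dimensions $m,n$ is semisimple if $m+n-2<p$ \cite{Ser94}. So $\fz$ is semisimple, and (S) proves the claim.

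\emph{Step 3: $Q$ abelian.} Let $E$ be the positive part of the virtual $L$-module $\fq-\fz$. It is defined over $\F_3$ and embeds into $\bar\fq$. If $\dim E=2$, then $E\cong\bar\fq=\fa$. In that case $\fq$ contains every isotypic component of $\fa\oplus\fz$ that meets $\fa$. So $\fq\supset\fa$, contrary to Lemma~\ref{lem:line}. Thus $\dim E\leq1$, and $\log Q$ embeds into $E_0\oplus\fz_0$ for a submodule $E_0\subset\fm_0$ of dimension at most one. This is an abelian subalgebra of $\fu_0$.

\emph{Step 4: $Q$ nonabelian.} We first show that no abelian subgroup $K\supset Z(Q)$ has $|K/Z(Q)|=9$. For such $K$, the image of $\fk$ in $\bar\fq$ is $\fa$ or $\fb$.

Suppose that it is $\fb$. Some $g\in Q$ has $(g-1)V_3=k\beta\neq0$, and commutators with $g$ give $\fk\supset\Hom(B,k\beta)$. By Lemma~\ref{lem:basic}(2), $U=J_KV$ is a plane, so $\fk=\Hom(B,U)$. By Lemma~\ref{lem:line}, $\varphi$ is an equivariant bijection $U\to B^*$. But $g$ acts trivially on $B^*$ and nontrivially on $U$.

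Suppose that it is $\fa$. Then $\fk\supset A\otimes\alpha$ for some $0\neq\alpha\in B^*$. Use the notation of Lemma~\ref{lem:line} for $U=A$, and let $w$ be a coordinate on $\chi$. By \eqref{eq:NF}, the form $\alpha\,\partial F/\partial y_j$ is $3$-bic, so $\partial F/\partial y_j$ contains no monomial $w^2x_l$. The form $F|_{V_3}$ has degree at most two in $y$ and is invariant under translations $y\mapsto y+\beta w$ with $\beta$ spanning $A$. So it does not involve $y$, and $\partial F/\partial y_j$ does not contain $w^3$. Hence $NF$ contains no monomial $w^3x_l$ for $N\in\log K$. This contradicts \eqref{eq:NF} when $N\notin\fz$.

Write $\log Q=Q_1\oplus\log Z(Q)$ as an $L$-module. By Lemma~\ref{lem:indep} and semisimplicity, $Q_1$ embeds into $\fm_0$ and $\log Z(Q)$ embeds into $\fz_0$. Suppose that $\dim Q_1\leq3$. Every element of $\bigwedge^2Q_1$ is then decomposable, so the bracket of $\log Q$ is injective on $\bigwedge^2Q_1$. So is the bracket of $\fu_0$, since $\fa$ and $\fb$ are not defined over $\F_3$. The resulting embedding $[Q_1,Q_1]\to\fz_0$ extends to an embedding of $\log Z(Q)$ by semisimplicity, and we are done.

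If $\dim Q_1=4$, then $\fq=\fu$. The Frobenius map of $Q_1\otimes k=\fa\oplus\fb$ permutes $\fa$ and $\fb$, and by the above it interchanges them. So $Q_1$ and $\fm_0$ are $\F_9L$-modules that both become $\fa$ over $k$, and hence are isomorphic. In both Lie algebras, the center is the quotient of the exterior square by the subspace that becomes $\bigwedge^2\fa\oplus\bigwedge^2\fb$. Therefore $\log Q\cong\fu_0$.
\end{proof}

\subsection{The case $\dim A=1$ and $J^3=0$}
For the rest of this section, let $A=ke$, with character $\psi$. Every nonzero $Q$-submodule of $JV$ contains $e$. Put $x=\varphi(e)$, $V_4=\ker x$, and $M=V_4/ke$. The character of $V/V_4$ is $\sigma\psi$.

\begin{lemma}\label{lem:split}
We have $G\cong Q\rtimes L$, where $L\cong G/Q$ is a subgroup of $\GL(V)$ that normalizes $Q$, preserves $ke$ and $V_4$, and acts on $V$ as on $V^{\rm ss}$. If $M$ is reducible, we may take $L\subset G$.
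\end{lemma}
\begin{proof}
We may assume that $3$ divides $|G/Q|$, so that $M$ has a composition factor $W$ of dimension two or three. By Lemma~\ref{lem:char}, $W\cong\sigma W$.

Let $\dim W=2$. As in Step~2 above, $G$ contains a quaternion group $Q_8$ for which $V=W\oplus V_+$, with trivial action on $V_+$. It has no invariants of degree $1$, $2$, or $3$ on $W$, so $F=F|_W+F|_{V_+}$. For its central involution $\tau$, we have $G=QC_G(\tau)$ and $C_G(\tau)=\Aut(F|_W)\times\Aut(F|_{V_+})$. The second factor is triangular, and its Sylow $3$-subgroup lies in $Q$. We take $L=\Aut(F|_W)\times T_+$, where $T_+$ is a complement of this Sylow subgroup.

Let $W=M$. Then $G\subset\mathcal U\rtimes L$, where $\mathcal U$ is the unipotent radical of the stabilizer of $ke\subset V_4$ and $L$ is block diagonal. Let $\mathcal Z$ be the center of $\mathcal U$. We claim that $H^1(L,\mathcal U/\mathcal Z)=0$. A proper irreducible subgroup of $\SU(3,3)$ lies in $\PSL(2,7)$ or $C_4^2\rtimes S_3$ \cite{Atlas}. So either $M$ is projective, and the claim holds, or $L$ contains $\SU(3,3)$ with index prime to $3$. In the second case, normalize a cocycle on $\SU(3,3)$ to vanish on $\diag(i,i,-1)$, where $i^2=-1$. This element has no fixed vector. So the cocycle vanishes on its centralizer, and then on the normalizer of the diagonal subgroup. These two subgroups generate $\SU(3,3)$, which proves the claim.

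By (S) and the claim, after conjugation the image of $G$ in $(\mathcal U/\mathcal Z)\rtimes L$ contains $L$. Applying (S) to $G\cap(\mathcal Z\rtimes L)$ finishes the proof.
\end{proof}

\begin{proposition}\label{prop:A1}
If $\dim A=1$ and $J^3=0$, then $G$ is unitary.
\end{proposition}
\begin{proof}
We have $J^2V\subset ke$. If $Q$ is nonabelian, Lemma~\ref{lem:basic}(1) shows that $[Q,Q]$ is generated by a transvection $1+e\otimes x'$, that $\psi^8=1$, and that $V/\ker x'\cong\sigma\psi$. If $Q$ is abelian, put $x'=x$. Choose an $L$-stable decomposition $V=ke\oplus M'\oplus kf$ with $\ker x'=ke\oplus M'$, so that $M'\cong M^{\rm ss}$. Let $z$ be the coordinate dual to $e$.

If $N$ is central in $\fq$ and $z\circ N=0$, then $NV$ is a $Q$-submodule of $JV$ not containing $e$, so $N=0$. Deleting the block $M'\to M'$ is therefore an injective $L$-equivariant Lie homomorphism
\begin{equation}\label{eq:heis}
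\fq\longrightarrow\Hom(M',ke)\oplus\Hom(kf,M')\oplus\Hom(kf,ke).
\end{equation}
Indeed, $[N,N']$ is determined by $z([N,N']f)$, which does not involve the deleted blocks, and the kernel is an ideal meeting the center trivially.

\emph{Case 1: $\psi^8=1$.} The target of \eqref{eq:heis} is $\fu$ for $U=\psi$. Let $Z$ be a submodule of $\log Q$ isomorphic to $\fz_0$ if the image contains $\fz$, taking $Z=\log[Q,Q]$ in the nonabelian case. Otherwise let $Z=0$. It suffices to embed $\log Q/Z$, with its commutator form, isometrically and equivariantly into $\fm_0$. Such embeddings exist over $k$. By Witt's theorem for the multiplicity spaces, they form one orbit under the centralizer of $L$ in the symplectic group of $\fa\oplus\fb$. This centralizer is a product of general linear, symplectic, and orthogonal groups. For the connected factors, Lang's theorem gives an embedding over $\F_3$.

An orthogonal factor occurs only if $M'=W\oplus\chi$, where $W$ is irreducible of dimension two and $W_0=\Hom(W,ke)$ has an invariant alternating form with values in $\psi^4$. The multiplicity space of $W_0$ in $\fm_0$ is then a quadratic plane over $\F_3$. It is anisotropic, since Frobenius interchanges $\fa$ and $\fb$. It contains every anisotropic quadratic space over $\F_3$. So it remains to exclude an abelian $L$-stable subgroup $K\subset Q$ with $\fk\cong W_0$.

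Put $V_+=ke\oplus\chi\oplus kf$. The derived subgroup of $L\subset G$ acts on $W$ as a subgroup of $\SU(2,3)$ of even order. So it contains the involution with eigenspaces $W$ and $V_+$. It follows that $F|_W$ and $F|_{V_+}$ are smooth, and that $\fk$ maps each of $W,V_+$ into the other. If $\fk^2=0$, then $F$ vanishes on the $L$-module $\fk V$, which must be a line in $V_+$. This contradicts Lemma~\ref{lem:basic}(1). Hence $\fk V_+=W$ and $\fk W=ke$.

If $f'\in V_+$ has character $\sigma\psi$, then $z(NN'f')$ is an invariant symmetric form on $\fk$ with values in $\psi^4$. It vanishes by Schur's lemma, so $\fk f'=0$. Thus $\chi\neq\sigma\psi$, $V^K=ke\oplus kf$, and $V/J_KV\cong\chi\oplus\sigma\psi$. Lemma~\ref{lem:char} gives $\chi=\sigma^2\psi=\psi$. Since $\chi=\sigma\chi$, this contradicts $\chi\neq\sigma\psi$.

\emph{Case 2: $\psi^8\neq1$.} Now $Q$ is abelian, and $N\mapsto z\circ N$ embeds $\fq$ into $\Hom(V/ke,ke)$. By Lemma~\ref{lem:761}, the $\sigma$-orbit of $\psi$ has length four. So $V\sim U\oplus\chi\oplus\sigma U$ with $U=\psi\oplus\psi^9$ and $\psi^{80}=\chi^4=1$. We have
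$$\fq\subset\psi^4\oplus\psi^{28}\oplus\psi^{-8}\oplus\psi\chi^{-1},\qquad\fz=\psi^4\oplus\psi^{12}\oplus\psi^{36}\oplus\psi^{28},$$
and we show that $\log Q$ embeds into $\fz_0$. The set of characters of $\fq$ is stable under cubing. If $5$ divides the order of $\psi$, this forces $\dim\fq=4$ and $\fq\cong\fz$. Otherwise $\psi$ has order $16$, and $\psi\chi^{-1}$ cannot occur. Suppose that $0\neq N\in\log Q$ has character $\psi^8$. Then $V/\ker N$ is a sum of one or two characters from the orbit of $\psi$, and $NV\sim\sigma^2(V/\ker N)$. Lemma~\ref{lem:char}, applied to $\ker N$ and $(NV)^\perp$, gives $NV\sim\sigma(V/\ker N)$. This is impossible for an orbit of length four.
\end{proof}

\subsection{The case $\dim A=1$ and $J^3\neq0$}
\begin{lemma}\label{lem:cone}
For a coordinate $z$ with $z(e)=1$, we have
$$F=x(z^3+cxz^2+\rho z)+D,$$
where $c\in k$ and $\rho,D$ are forms on $V/ke$. The ternary form $d=D|_M$ is smooth, and the quadratic form $\delta=2cxz+\rho$ is $Q$-invariant.
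\end{lemma}
\begin{proof}
We first find $t\in Q$ acting on $V$ or on $V_4$ as a transvection with center $ke$. A $3$-group is not the union of three proper subgroups. So if $J^4\neq0$, some $g\in Q$ has a single Jordan block on $V_4$, and we take $t=g^3$. If $J^4=0$, then $J^3V=ke$, and we may take any nontrivial cube.

Assume that $J^4=0$ and that $Q$ has exponent $3$. Let $c_j\colon Q\to\Hom(J^{j-1}V/J^jV,J^jV/J^{j+1}V)$ be the homomorphism induced by $g-1$. The cubic form $c_3c_2c_1$ on the Frattini quotient of $Q$ vanishes at all $\F_3$-points, so it is zero. Hence one of $JV/J^2V$ and $J^2V/J^3V$ has dimension two, and $JV=V_4$. Suppose that all commutators act trivially on $V_4$. Then the nonzero bilinear map $c_3(g)c_2(g')$ is symmetric. If $c_1$ is scalar-valued, this gives $c_3c_2c_1\neq0$. Otherwise $c_3$ is scalar-valued, $c_2=c_3\ell$ for a fixed linear map $\ell$, and $c_3c_2c_1=c_3^2\,\ell c_1\neq0$. So some commutator serves as $t$.

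If $t$ is a transvection of $V$, the shape of $F$ follows from Lemma~\ref{lem:basic}(1). Otherwise, $F|_{V_4}$ has degree at most two in $z$ and is $t$-invariant, so it does not involve $z$. Thus $F=x(z^3+hz^2+\rho z)+D$. For $g\in Q$ with $z\circ g=z+\lambda$, comparing coefficients gives $h\circ g=h$ and $\rho\circ g+2h\lambda=\rho$. Taking $g=t$ and reducing modulo $x$ shows that $h=cx$. The same identity shows that $\delta$ is invariant. Finally, a singular point of $d$ and a root $z$ of $\partial F/\partial x$ would give a singular point of $X$.
\end{proof}

Let $S$ be the image of $Q$ in $\GL(M)$. It is nontrivial since $J^3\neq0$. By Lemma~\ref{lem:basic}(3), $G$ preserves the flag $km\subset\ker u$ in $M$, where $km=A_S$ and $u=\nabla d(m)$. So $G=Q\rtimes T$, where $T$ is diagonal in suitable coordinates $z,y,w,u,x$, with $y$ dual to $m$, and $Q$ acts by
\begin{equation}\label{eq:subst}
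\begin{aligned}
z&\mapsto z+ay+bw+vu+v'x,&y&\mapsto y+\beta w+\varepsilon u+\eta x,\\
w&\mapsto w+\alpha u+\gamma x,&u&\mapsto u+sx,\qquad x\mapsto x.
\end{aligned}
\end{equation}
Let $V_2\subset V_3$ be the subspaces $w=u=x=0$ and $u=x=0$. As $V_2\subset JV$ and $\dim A=1$, the homomorphism $a\colon Q\to k$ is nonzero. The $S$-invariant form $\rho|_M$ vanishes on $A_S$, so $\rho$ does not contain $y^2$. The coefficient of $y^3x$ in $F\circ g-F$ now gives
$$s=-a^3.$$

\begin{lemma}\label{lem:deform}
Suppose that $F=xz^3+\zeta x^3z+d+\sum_{j=0}^3x^{4-j}D_j$, where $D_j$ is a form of degree $j$ in $y,w,u$. If $d$ is $3$-bic and $D_3$ is a cube, then $G$ is unitary.
\end{lemma}
\begin{proof}
We have $\zeta\neq0$ since $\partial F/\partial z\neq0$. Put $F_t=xz^3+\zeta x^3z+d+t\sum x^{4-j}D_j$. Write $G\subset\mathcal U\rtimes L$, where $L$ is the group of block-diagonal parts of elements of $G$, and $\mathcal U$ consists of the substitutions $z\mapsto z+\lambda+v'x$, $(y,w,u)\mapsto(y,w,u)+x\tau$ with $\lambda\in M^*$ and $\tau\in M$. Let $Y$ be the span of $x^4$ and the forms $x\lambda^3$ and $x^3\lambda$. The group $\mathcal U$ fixes every $F_t$ modulo $Y$. So $L$ fixes $F$ modulo $Y$, and hence, by comparing degrees, it fixes every $F_t$ modulo $Y$. In each coset of $\mathcal U$, the stabilizer of $F_t$ is given by equations
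$$\lambda^3+\partial_\tau d=*,\qquad\nabla d(\tau)+\zeta\lambda+t\partial_\tau D_2=*,\qquad v'^3+\zeta v'=*.$$
The first two right sides depend only on $t$, and the third does not involve $v'$. Here $\tau\mapsto\partial_\tau d$ is a linear bijection onto the cubes, and $\nabla d$ is a Frobenius-semilinear bijection. So the stabilizers form a finite \'etale group scheme over the $t$-line, and its fibers are isomorphic compatibly with the projection to $L$. The fiber at $1$ is $G$, and $F_0$ is a smooth $3$-bic form.
\end{proof}

\begin{proposition}\label{prop:transv}
If $S$ is generated by a transvection, then $G$ is unitary.
\end{proposition}
\begin{proof}
Let the transvection be $y\mapsto y+\mu$, so that $d=u(y^3-\mu^2y)+d_0(w,u)$. We have $JV_4\subset V_2$. Hence $(g-1)^3$ is $e\otimes x$ times a product of three nonzero homomorphisms $Q\to k$. So some cube $g^3$ is a transvection with center $ke$ and axis $V_4$. Put $Z=\langle g^3\rangle$. By Lemma~\ref{lem:basic}(1), $F=xz^3+\zeta x^3z+d+\sum x^{4-j}D_j$.

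Let $R=Q\cap\mathcal U$ be the kernel of $Q\to S$. Its elements $(\lambda,\tau,v')$ satisfy $\partial_\tau d=-\lambda^3$ and $\partial_\tau D_3=0$, so $R/Z$ embeds into $M$ by $\tau$. If the vectors $\tau$ span at least a plane, then $d$ is $3$-bic and $D_3$ is a cube, and Lemma~\ref{lem:deform} applies. So assume that they span at most a line. Then $Q/Z$ is elementary abelian, and $|R|\leq27$ by Lemma~\ref{lem:indep}. Cubing is a homomorphism $Q\to Z$ with kernel $R$, so we may choose $g$ such that $T$ normalizes $\langle g\rangle$. Let $T$ act on it by the sign character $\theta$. A Jordan chain of $g$ has characters $\psi,\psi\theta,\psi,\psi\theta$. So $\theta=\psi^4$, and the remaining character $\chi$ of $V$ satisfies $\chi^4=1$.

Let $T$ act by $\diag(\psi,\psi\theta,\chi,\psi,\psi\theta)$ on the smooth $3$-bic form $z^3x+zx^3+y^3u+yu^3+w^4$. Among the automorphisms \eqref{eq:subst} of this form, there is an element $g_0$ of order $9$, with $a\varepsilon\neq0$ and $b=\beta=\alpha=\gamma=0$, on which $T$ acts by $\theta$. There are also two subgroups of order $27$ containing $Z_0=\langle g_0^3\rangle$. The subgroup $R_1$ with entries $v,\eta,v'$ is abelian and is not centralized by $g_0$, and $T$ acts trivially on $R_1/Z_0$. The subgroup $R_2$ with entries $b,\gamma,v'$ is extraspecial and commutes with $g_0$, and $R_2/Z_0$ has characters $\chi\psi^3$ and $\psi\chi^{-1}$. We embed $Q$ equivariantly into $\langle g_0\rangle R_1$ or $\langle g_0\rangle R_2$.

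This is clear if $R=Z$. Otherwise, let $\tau_0$ span the line above. It is fixed by $S$, so $\mu(\tau_0)=0$. Since $\partial_{\tau_0}d$ is a cube, $u(\tau_0)=0$.

If $\tau_0\in km$, then $u\mu^2$ is a cube, and $R$ has only the entries $v,\eta,v'$. So $R$ is abelian and $T$ acts trivially on $R/Z$. If $|R|=27$, then $\log R$ spans the space with these three entries, so $g$ does not centralize $R$. Hence $Q$ embeds into $\langle g_0\rangle R_1$.

If $\tau_0\notin km$, then $\tau_0$ has character $\chi$. Moreover $d(\tau_0)\neq0$, so $\lambda(\tau)\neq0$ on $R\setminus Z$. If $|R|=27$, it follows that $R\cong R_2$ equivariantly, and $Q$ is the central product of $R$ and $C_9$. If $|R|=9$ and $Q$ is abelian, then $R/Z$ has character $\chi\psi^3$. In both cases $Q$ embeds into $\langle g_0\rangle R_2$. If $|R|=9$ and $Q$ is nonabelian, the commutator pairing with $g$ shows that $T$ acts trivially on $R/Z$, so $Q$ embeds into $\langle g_0\rangle R_1$.
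\end{proof}

By Lemma~\ref{lem:basic}(3), it remains to treat the case where $M$ is uniserial for $Q$. Then $a,\beta,\alpha,s$ are all nonzero homomorphisms, so $V$ is uniserial too. Invariance under $y\mapsto y+\beta w$ shows that $d|_{u=0}$ is a multiple of $w^4$, and it is nonzero as $d$ is smooth. So the character of $V_3/V_2$ is fixed by $\sigma$. Since $M\sim\sigma M$ and $V\sim\sigma V$, the characters of $V$ are, in order, $\psi,\psi',\chi,\sigma\psi',\sigma\psi$, with $\psi^8=\psi'^8=\chi^4=1$.

\begin{lemma}\label{lem:retract}
Let $M$ be uniserial for $Q$. If $V_3\cong\sigma^2V_3$ and $V/V_2\cong\sigma V_3$ as $Q$-modules, then $G$ is unitary. This applies if $Q$ acts on $V_3\oplus V/V_2$ through a group of order $3$.
\end{lemma}
\begin{proof}
Averaging over $T$ turns the given isomorphisms into $G$-isomorphisms, because it does not change them on the socles. So, in a suitable basis, every element of $G$ acts on $V_3$ and on $V/V_2$ like an element of the stabilizer $P$ of an isotropic plane in $\GU(5,3)$. That is, $G\subset(1+\fz_0\otimes k)P$, where $\fz_0\otimes k=\Hom(V/V_3,V_2)$. Every $\F_3$-linear map $f\colon k\to\F_3$ with $f(1)=1$ gives a homomorphism
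$$(1+\fz_0\otimes k)P\to P,\qquad(1+n)\pi\mapsto(1+(1\otimes f)n)\pi,$$
which preserves the diagonal blocks. It is injective on $G$ if it is injective on $Y=Z(Q)\cap(1+\fz_0\otimes k)$.

The space $\Hom_Q(V/V_3,V_2)$ has dimension at most two. By Lemma~\ref{lem:indep}, a basis of $\log Y$ consists of at most two $k$-independent vectors. Choose a nonzero maximal minor of their coordinate matrix in a basis of $\fz_0$. Let $k_0\subset k$ be the $\F_3$-span of $1$ and these coordinates. Applying $f$ to the entries turns the minor into a polynomial of degree at most two on the affine $\F_3$-space of linear forms $f$ on $k_0$ with $f(1)=1$. It does not vanish at the $k$-point given by the inclusion of $k_0$. Since its degree is less than $3$, it is nonzero at some $\F_3$-point. This gives the required $f$. In the last assertion, both modules are the regular module of $C_3$.
\end{proof}

\begin{proposition}\label{prop:uniserial}
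If $M$ is uniserial for $Q$, then $G$ is unitary.
\end{proposition}
\begin{proof}
Choose $g\in Q$ with $a\beta\alpha\neq0$. Then $t=g^3$ acts by $z\mapsto z+n_1$ and $y\mapsto y+n_2$, where $n_1\in\langle u,x\rangle\setminus kx$ and $n_2\in k^*x$. After adding a multiple of $x$ to $u$, the part of $F$ of degree three in $z,y$ is $xz^3+uy^3$. The part of degree two is killed by $n_1\partial_z+n_2\partial_y$, so it is a multiple of $(n_2z-n_1y)^2$.

\emph{Case 1: $c\neq0$.} Then $\rho$ contains $uy$. The radical of $\rho|_M$ is a submodule not containing $m$, so $\delta$ is nondegenerate. Hence $V/V_2\cong V_3^*$ as $Q$-modules, and $s=-a^3$ is proportional to $a$. So $a(Q)$ has order $3$. Since $Q$ is orthogonal, the logarithms of $S$ and of $Q\cap(1+\Hom(V/V_3,V_2))$ each span a line. By Lemma~\ref{lem:indep}, $|S|=3$ and the second group is $\langle t\rangle$.

Rescale the coordinates so that $a$ and $\beta$ take values in $\F_3$. If $a(h)=\beta(h)=0$, then $[g,h]\in\langle t\rangle$. The $v$-entries of $[g,h]$ and $t$ are $\pm b(h)\alpha(g)$ and $\pm\alpha(g)$, so $b(h)\in\F_3$. Thus $b$ is congruent modulo $\F_3$ to a $k$-linear combination of $a$ and $\beta$, which a unitriangular change of basis removes. So $V_3$ is defined over $\F_3$ as a $Q$-module, and Lemma~\ref{lem:retract} applies.

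\emph{Case 2: $c=0$ and $\rho\notin kx^2$.} Now $\rho$ is an invariant form on the uniserial module $V/V_2$, so it is nondegenerate and does not contain $w^2$. By Lemma~\ref{lem:basic}(1), $Q$ contains no transvection with center $ke$. So $t$ is central, which means that $s$ is proportional to $a$. Hence $s(Q)$ has order $3$, and so does the orthogonal group by which $Q$ acts on $V/V_2$.

Let $h$ act trivially on $V/V_2$. Then $a(h)=0$, and $h$ acts on $M$ trivially or as a transvection with center $km$. By Lemma~\ref{lem:basic}(1), the axis of such a transvection is $S$-stable, so $\beta(h)=0$. The coefficient of $w^3x$ in $F\circ h-F$ is then $b(h)^3$. So $h$ acts trivially on $V_3$, and Lemma~\ref{lem:retract} applies.

\emph{Case 3: $c=0$ and $\rho=\zeta x^2$.} Write $F=xz^3+\zeta x^3z+uy^3+yC+F'$, with $C,F'$ forms in $w,u,x$. Invariance under $t$ gives $C\in\langle u^3,ux^2,x^3\rangle$. We normalize $F$ by unitriangular substitutions. Each is needed only if the monomial it removes occurs, and then it commutes with $T$.

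A shift of $w$ removes $w^3u$ and $w^3x$. The coefficient of $w^2$ is then $Q$-invariant, so it lies in $kx^2$. Thus $d$ is $3$-bic, and it contains $yu^3$ since it is smooth. After rescaling and a substitution $y\mapsto y+\beta w+\varepsilon u$, $w\mapsto w-\beta^3u$, we have $d=uy^3+yu^3+w^4$. Let $\kappa$ be the coefficient of $wu^2x$. If $\kappa=0$, then Lemma~\ref{lem:deform} applies. Otherwise, a substitution $z\mapsto z+ay$, $u\mapsto u-a^3x$ removes $wux^2$. We obtain
\begin{equation}\label{eq:normal}
F=xz^3+\zeta x^3z+d+\kappa(wu^2x+s_1yux^2-s_2w^2x^2)+\nu yx^3+f,
\end{equation}
where $f\in\langle wx^3,u^2x^2\rangle+Y$ and $Y=\langle u^3x,ux^3,x^4\rangle$.

The unitriangular automorphisms of $d$ form a nonabelian group $\Sigma\supset S$ of order $27$, given by $\beta,\varepsilon\in\F_9$, $\alpha=-\beta^3$, and $\varepsilon^3+\varepsilon+\alpha^4=0$. Let $h$ be a substitution \eqref{eq:subst} lying over $\Sigma$. The coefficients of $y^3x$, $w^3x$, $wux^2$, $u^2x^2$ in $F\circ h-F$ vanish if and only if
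\begin{equation}\label{eq:four}
a^3=-s,\quad b^3=-\gamma-s\beta^3,\quad s=s_1\beta+s_2\alpha,\quad\gamma=s_1(\alpha\beta-\varepsilon)-s_2\alpha^2.
\end{equation}
These equations define a group $\Gamma$, the stabilizer of $F$ modulo $Y+\langle yx^3,wx^3\rangle$. They make $a,b,s,\gamma$ functions on $\Sigma$ and leave $v,\eta,v'$ free. For $h\in\Gamma$, we have $F\circ h-F\equiv E_1yx^3+(E_2+\nu\beta)wx^3$ modulo $Y$, where
$$E_1=\zeta a+s^3+\kappa s_1s,\qquad E_2=\zeta b+\gamma^3+\kappa s_2\gamma+\kappa s^2+\beta(s^3+\kappa s_1s).$$
The cocycle relation for $F\circ h-F$ reads
\begin{equation}\label{eq:cocycle}
E_2(hh')=E_2(h)+E_2(h')+E_1(h)\beta(h').
\end{equation}

The first two equations of \eqref{eq:four} and $\alpha=-\beta^3$ say that $V/V_2\cong\sigma V_3$. So Lemma~\ref{lem:retract} applies if $|S|=3$. It also applies if $(s_1:s_2)\in\mathbb P^1(\F_9)$, because $V/V_2$ is then defined over $\F_9$. Assume that neither holds. Then $s_1s_2\neq0$, and the monomials of \eqref{eq:normal} show that $T\subset\mu_4\langle\iota\rangle$, where $\iota=\diag(1,-1,1,-1,1)$.

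Conjugation by $\iota$ inverts $\Sigma/[\Sigma,\Sigma]$, changes the sign of $\beta$, and fixes $E_2$. Since $|S|\geq9$, the subgroup $S$ is normal and $\iota$-stable. Hence $E_2+\nu\beta=0$ on $S$ implies $\nu=0$ and $E_2|_S=0$. Take $h\in\Sigma$ and $h'\in S$ with $\beta(h')\neq0$, and apply \eqref{eq:cocycle} to both sides of $hh'=(hh'h^{-1})h$. This gives $E_1=0$ on $\Sigma$. Whenever $E_1=0$ on $\Sigma$, the function $E_2$ is an $\iota$-invariant homomorphism, and so vanishes as well.

We now deform. Let $\Omega$ be the open subset of the plane with coordinates $s_1^{1/3},s_2^{1/3}$ on which $s_1\neq0$ and the additive functions $s,s^3$ of $\beta\in\F_9$ are linearly independent. It contains our point, since dependence would force $(s_1:s_2)\in\mathbb P^1(\F_9)$. On $\Omega$, the functions $a,s$ form a basis of the additive functions $\F_9\to k$. So $E_1=0$ determines $\zeta\neq0$ and $\kappa$ as regular functions on $\Omega$. Let $f$ also vary in the $T$-invariant part of its space. Then \eqref{eq:normal}, with $\nu=0$, is an irreducible family of $T$-invariant forms. Equations \eqref{eq:four} define a family of groups $\Gamma$, by continuity also where $\kappa=0$, which fix these forms modulo $Y$. Over each element of $\Sigma$, the stabilizer in $\Gamma$ is given by
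$$v^3+\eta=*,\qquad\eta^3+\zeta v+\kappa s_1\eta=*,\qquad v'^3+\zeta v'=*,$$
where only the last right side involves $\eta$, and none involves $v$ or $v'$. So the stabilizers form a finite \'etale group scheme with an action of $T$. One fiber contains $Q$. At $(s_1,s_2)=(1,0)$ and $f=0$, we have $\zeta=1$ and $\kappa=0$, so the form is smooth and $3$-bic. Hence $G$ is unitary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
We saw that $G$ is unitary if $Q=1$. Otherwise $\dim A\in\{1,2\}$, and one of Propositions~\ref{prop:A2}, \ref{prop:A1}, \ref{prop:transv}, and~\ref{prop:uniserial} applies.
\end{proof}

\begin{remark}\label{rem:notconj}
The smooth form $z^3x+zx^3+y^3u+yu^3+w^4+w^2x^2$ is preserved by a group $K$ of $27$ substitutions $z\mapsto z+bw+v'x$, $w\mapsto w-b^3x$, where $b^9=b^3+b$. The functions $b$ and $b^9$ on $K$ are not proportional, so $V\not\cong\sigma^2V$ as a $K$-module. Thus $K$ is not conjugate into $\GU(5,3)$.
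\end{remark}

\section{Proofs of the main results}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $p=3$. The embedding of Theorem~\ref{thm:three} maps $\mu_4$ onto the scalars of $\GU(5,3)$. So $\Aut(X)$ embeds into $\GU(5,3)/\mu_4\cong\PSU(5,3)$, which is the automorphism group of the Fermat quartic threefold.

Let $p\geq5$. One implication is Proposition~\ref{prop:examples}. For the other, we may take $H=\Aut(X)$. By Theorem~\ref{thm:lift} and (Z1), the lift of $H$ is conjugate into some $G_i$. By (Z1), we may assume that $i\leq17$ and that $p$ is excluded for $G_i$.

Suppose that $p$ divides $|H|$. Then $p=5$, $i\in\{3,8,9,11\}$, and $V$ is indecomposable. By (Z3), $V$ has a one-dimensional composition factor, and $\Aut(F)$ has a normal $2$-subgroup $K\supset\mu_4$ with quotient contained in $S_5$. The eigenspace of $K$ belonging to that composition factor is a direct summand of $V$. So $K=\mu_4$, and $H\subset S_5\subset G_1$.

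Suppose that $p\nmid|H|$. If $i\in\{3,7,8,9\}$, then $|H|$ divides $2^9\cdot3$. By Blichfeldt's classification \cite{Bli17}, every finite primitive subgroup of $\PGL(3,\C)$ or $\PGL(4,\C)$ has order divisible by $5$, $7$, or $9$. As $G_i$ is reducible, (Z2) applies to $H$. This leaves $i\in\{2,4,11,12\}$.

A subgroup of $\PSL(2,7)$ of order prime to $7$ embeds into $S_4\cong C_2^2\rtimes S_3$. So for $i=2$ we get $H\subset S_4\times(C_4.A_4)\subset G_5$, and for $i=4$ we get $H\subset S_4\times(C_4\wr C_2)\subset G_1$. For $i=12$, we get $H\subset C_5\subset G_1$. For $i=11$, the group $H$ is conjugate into the group generated by $\diag(\xi,\xi^{13},\xi^9,\xi^5,1)$, with $\xi$ of order $16$, and the cyclic permutation of the first four coordinates. In a suitably scaled eigenbasis of this permutation, both generators are monomial with entries in $\mu_4$. So $H$ embeds into $G_1$.
\end{proof}

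\begin{proof}[Proof of Corollary~\ref{cor:order}]
The largest group in the table is $G_1$, of order $30720$, and it acts on the Fermat quartic. Moreover, $|\PSU(5,3)|=3^{10}\cdot8\cdot28\cdot80\cdot244$.
\end{proof}

\begin{proposition}\label{prop:two}
Let $p=2$. A group of odd order acts faithfully on a smooth quartic threefold over $k$ if and only if it embeds into $C_{61}\rtimes C_5$, $C_{81}$, $C_9\times C_3$, or $(C_7\rtimes C_3)\times C_3$.
\end{proposition}
\begin{proof}
Here $\Aut(X)=\Aut(F)$. A subgroup of odd order lifts to characteristic zero together with $F$, by averaging. So it embeds into some $G_i$, and hence into one of the four groups.

Conversely, the first three groups act by monomial matrices on $F_{12}$, $F_{16}$, and $F_{17}(1,0)$, and the last acts on $K_3(x_1,x_2,x_3)+x_4^3x_5+x_5^4+x_1x_2x_3x_5$. We check that these forms do not vanish at their nonzero critical points. At such a point of $K_\ell$ with $\ell$ odd, all $\ell$ monomials are equal and nonzero. For $F_{16}$, only $x_5$ is nonzero. For $F_{17}(1,0)$, either only $x_5$ is nonzero, or $x_1=x_2=x_5=0$ and $x_3x_4\neq0$. For the last form, either only $x_5$ is nonzero, or $x_5=0$ and $(x_1,x_2,x_3)$ is a nonzero critical point of $K_3$.
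\end{proof}

\begin{thebibliography}{YYZ25}
\bibitem[AF78]{AF78} G. Almkvist and R. Fossum, \emph{Decomposition of exterior and symmetric powers of indecomposable $\mathbb Z/p\mathbb Z$-modules in characteristic $p$ and relations to invariants}, Lecture Notes in Math. \textbf{641}, Springer, 1978, 1--111.
\bibitem[Atlas]{Atlas} J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker and R. A. Wilson, \emph{Atlas of finite groups}, Oxford University Press, 1985.
\bibitem[Ben13]{Ben13} O. Benoist, \emph{S\'eparation et propri\'et\'e de Deligne--Mumford des champs de modules d'intersections compl\`etes lisses}, J. Lond. Math. Soc. (2) \textbf{87} (2013), 138--156.
\bibitem[Bli17]{Bli17} H. Blichfeldt, \emph{Finite collineation groups}, University of Chicago Press, 1917.
\bibitem[Che22]{Che22} R. Cheng, \emph{Geometry of $q$-bic hypersurfaces}, arXiv:2205.05273.
\bibitem[DD19]{DD19} I. Dolgachev and A. Duncan, \emph{Automorphisms of cubic surfaces in positive characteristic}, Izv. Math. \textbf{83} (2019); arXiv:1712.01167.
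\bibitem[Lan56]{Lan56} S. Lang, \emph{Algebraic groups over finite fields}, Amer. J. Math. \textbf{78} (1956), 555--563.
\bibitem[MM63]{MM63} H. Matsumura and P. Monsky, \emph{On the automorphisms of hypersurfaces}, J. Math. Kyoto Univ. \textbf{3} (1963), 347--361.
\bibitem[OY19]{OY19} K. Oguiso and X. Yu, \emph{Automorphism groups of smooth quintic threefolds}, Asian J. Math. \textbf{23} (2019), 201--256.
\bibitem[Ser94]{Ser94} J.-P. Serre, \emph{Sur la semi-simplicit\'e des produits tensoriels de repr\'esentations de groupes}, Invent. Math. \textbf{116} (1994), 513--530.
\bibitem[Shi88]{Shi88} T. Shioda, \emph{Arithmetic and geometry of Fermat curves}, in Algebraic Geometry Seminar (Singapore, 1987), World Scientific, 1988, 95--102.
\bibitem[WY20]{WY20} L. Wei and X. Yu, \emph{Automorphism groups of smooth cubic threefolds}, J. Math. Soc. Japan \textbf{72} (2020), 1327--1343.
\bibitem[YYZ24]{YYZ24} S. Yang, X. Yu and Z. Zhu, \emph{Automorphism groups of cubic fivefolds and fourfolds}, J. Lond. Math. Soc. (2) \textbf{110} (2024), e12997.
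\bibitem[YYZ25]{YYZ25} S. Yang, X. Yu and Z. Zhu, \emph{On automorphism groups of smooth hypersurfaces}, J. Algebraic Geom. \textbf{34} (2025), 579--611.
\bibitem[Zhu26]{Zhu26} Z. Zhu, \emph{Automorphism groups of smooth quartic threefolds}, arXiv:2610.39627.
\end{thebibliography}
\end{document}
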